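\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the R\'enyi Resolvability Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Yu's R\'enyi resolvability theorem. For every order in $\mathbb{R}\cup\{\pm\infty\}$, that theorem determines how well, in normalized R\'enyi divergence, the output of a memoryless channel driven by a code of given rate can approximate a product distribution. The original proof rests on a strong packing-covering lemma, on earlier converse theorems of Yu and Tan, and on a separate counting argument for negative orders. We need none of these. The converses for positive and negative orders all follow from one elementary entropy inequality. Achievability follows from H\"older's inequality for orders at least one, from a change of channel for orders between zero and one, and from ordinary covering for negative orders. The proof is self-contained, includes the endpoint orders, and allows the channel and the target to have zero entries.
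\end{abstract}

\section{Introduction}

\subsection{R\'enyi Resolvability}

In \emph{channel resolvability}, a limited amount of randomness is fed into a channel so that the output imitates a prescribed source. Let $W$ be a channel from a finite set $\cX$ to a finite set $\cY$, and let $P$ be a target distribution on $\cY$. Their $n$-fold products are written $W^n$ and $P^n$. A \emph{code} of rate $R\ge0$ is a map $f:[M]\to\cX^n$, not necessarily injective, where $M=\lfloor e^{nR}\rfloor$. Sending a uniformly chosen codeword produces the distribution
\[
Q_f(y^n):=\frac1M\sum_{m=1}^{M}W^n(y^n|f(m)).
\]
We compare $Q_f$ with $P^n$ through the R\'enyi divergence
\[
D_q(A\|B):=\frac1{q-1}\log\sum_z A(z)^qB(z)^{1-q}.
\]
Its limiting cases are $D_0(A\|B)=-\log B\{A>0\}$, the relative entropy $D_1=D$, and $D_\infty(A\|B)=\log\max_{z:A(z)>0}A(z)/B(z)$. Because $D_q(A\|B)=\frac q{1-q}D_{1-q}(B\|A)$, a negative order amounts to an order above one with the arguments exchanged. The \emph{R\'enyi resolvability problem} is therefore to minimize over $f$ either $D_q(Q_f\|P^n)$ with $q\ge0$ or $D_q(P^n\|Q_f)$ with $q\ge1$.

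The case of relative entropy goes back to Wyner \cite{Wyner}, Han and Verd\'u \cite{HV}, and Hayashi \cite{Hay06,Hay11}. Yu and Tan \cite{YT} introduced the R\'enyi version. They found the limit of the optimal normalized divergence for $q\in[1,2]$ and lower bounds for all positive orders. Orders above two were studied in the binary setting by Samorodnitsky \cite{Sam} and by Pathegama and Barg \cite{PB}. Yu \cite[Theorem 1]{Yu} then determined the limit for all orders and all finite channels, and this is the theorem reproved here. Subsequently, Li, Li, and Yu \cite{LLY} analyzed i.i.d.\ random codes at positive orders, and Li, Qiu, and Zhang \cite{LQZ} treated the quantum counterpart. He, Pradhan, and Winter \cite{HPW} found the strong converse exponent of optimal codes in total variation. We know of no earlier proof of the whole theorem other than the one in \cite{Yu}.

That proof has three main ingredients. The upper bounds use a strong packing-covering lemma, which controls the number of codewords in every conditional type class of every output sequence, with doubly exponentially small failure probability. The lower bounds for positive orders are quoted from \cite{YT}, where one-shot converses are turned into multi-letter expressions and then into single-letter ones. The lower bound for negative orders is a counting argument that removes an exceptional set from each output type class.

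\subsection{Main Contributions}

The theorem is Yu's. Our contribution is a proof that dispenses with all three ingredients.

\begin{enumerate}
\item We prove the lower bounds for all orders by one argument. A variational formula expresses $D_q$ through the relative entropies $D(S\|P^n)$ and $D(S\|Q_f)$ of an auxiliary distribution $S$. Once $S$ is coupled with the code, both are handled by subadditivity of entropy (Lemma~\ref{lem:entropy}). Each converse then takes a few lines, with no types and no error terms.

\item For orders above one, we bound a single moment of a random code by splitting off one codeword and applying H\"older's inequality (Lemma~\ref{lem:oneshot}). This also avoids the expansion over set partitions in \cite[Appendix A-D]{Yu}, which is offered there as a second route for $q\ge2$. Orders in $[0,1)$ need no further random coding, since a good order-one code for an auxiliary channel already attains the limit.

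\item For negative orders, we cover each output sequence just once and repeat codewords to give them the right weights. There is then no need to estimate how many times a sequence is covered.
\end{enumerate}

The individual devices are known. The variational formula appears in \cite{Sha,vEH}. Changing the measure and then following the steps of a weak converse is the method of Gu and Effros \cite{GE} and of Tyagi and Watanabe \cite{TW}. Running a code through an auxiliary channel goes back to Haroutunian \cite{Har} and to Dueck and K\"orner \cite{DK}. Lemma~\ref{lem:oneshot} is a form of Rosenthal's inequality for nonnegative summands, and its proof adapts the classical one \cite{Ros,JSZ}. For $q\le2$, a sharper bound is given in \cite[Lemma 1]{YT}; see also \cite{Hay11}. The covering step is the type covering lemma \cite{Ber,CK}, which was used to build soft-covering codes in \cite{HPW}. We prove each of these in the form needed.

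\subsection{Structure of the paper}

Section~\ref{sec:main} states the theorem, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:lemmas} proves three short lemmas, from which the theorem is derived in Appendix~\ref{app:proof}.

\subsection{Notation}

Logarithms are natural, $[M]:=\{1,\dots,M\}$, and $[a]^+:=\max\{a,0\}$. We put $q':=q/(q-1)$, with $1'=\infty$, $\infty'=1$, and $\infty\cdot0=0$. Note that $q'\le0$ for $q\in[0,1)$. For an input distribution $\mu$ and a channel $V$, we write $V_x:=V(\cdot|x)$, $\mu V$ for the joint distribution, and $\mu\circ V$ for the output distribution. Also, $D_q(V\|P|\mu):=D_q(\mu V\|\mu\times P)$.

A distribution $J$ on $\cX\times\cY$ has marginals $J_X,J_Y$, conditional entropy $H_J(Y|X)$, and mutual information $I(J)$. Two functionals of $J$ occur throughout:
\begin{align}
\Delta(J)&:=D(J_{Y|X}\|W|J_X)=-H_J(Y|X)-\E_J\log W(Y|X),\label{eq:Delta}\\
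\Phi(J)&:=D(J_Y\|P)+[I(J)-R]^+=\max\{D(J_{Y|X}\|P|J_X)-R,\;D(J_Y\|P)\}.\label{eq:Phi}
\end{align}
Let $\cJ$ be the set of $J$ with $\Delta(J)<\infty$, that is, with $J(x,y)=0$ whenever $W(y|x)=0$. This set is compact and convex, and $\Delta$ is continuous and convex on it.

We use the basic properties of entropy and relative entropy, the monotonicity of $D_q$ in $q$ \cite{vEH}, and the following textbook facts about types \cite[Chapter 2]{CK}. Write $a\doteq b$ if $a/b$ and $b/a$ are bounded by a polynomial in $n$ that depends only on the alphabets and on $q$. On an alphabet of size $k$ there are at most $(n+1)^k$ types of length $n$, and the class $\cT_T$ of sequences of type $T$ has size $|\cT_T|\doteq e^{nH(T)}$. If $(x^n,y^n)$ has joint type $J$, then
\begin{equation}
W^n(y^n|x^n)=e^{-n(H_J(Y|X)+\Delta(J))},\qquad P^n(y^n)=e^{-n(H(J_Y)+D(J_Y\|P))}.\label{eq:types}
\end{equation}
By symmetry, a uniform element of $\cT_{J_X}$ has joint type $J$ with a given $y^n\in\cT_{J_Y}$ with probability
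\begin{equation}
p_J:=\frac{|\cT_J|}{|\cT_{J_X}|\,|\cT_{J_Y}|}\doteq e^{-nI(J)}.\label{eq:pJ}
\end{equation}

\section{R\'enyi Resolvability}\label{sec:main}

In all optimizations below, $J$ ranges over $\cJ$, $\pi$ over the distributions on $\cX$, and $T$ over the distributions on $\cY$ with $T\ll P$. With $\min\emptyset=\infty$, set
\[
R_{\min}:=\sup_{T}\ \min_{J:J_Y=T}I(J),\qquad
\psi_r(T):=\min_{J:\,J_Y=T,\ I(J)\le r}\Delta(J).
\]
As in \cite{Yu}, Statement 1 of the theorem assumes $W_x\ll P$ for every $x$. Nothing is lost, since a code that uses any other letter has $D_q(Q_f\|P^n)=\infty$ for $q\ge1$. The other statements carry no such assumption, and $P$ need not be an output distribution of $W$. The proof is in Appendix~\ref{app:proof}.

\begin{thm}[{R\'enyi Resolvability \cite[Theorem 1]{Yu}}]\label{thm:main}
The optimal divergences have these limits.
\begin{enumerate}
\item If $q\in[1,\infty]$ and $R\ge0$, then
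\begin{align}
&\lim_{n\to\infty}\frac1n\min_fD_q(Q_f\|P^n)\nonumber\\
&\quad=\min_{\pi}\max\Big\{\sum_x\pi(x)D_q(W_x\|P)-R,\ \max_{J:J_X=\pi}\big[D(J_Y\|P)-q'\Delta(J)\big]\Big\}.\label{eq:S1}
\end{align}
\item If $q\in[0,1)$ and $R\ge0$, then
\begin{align}
&\lim_{n\to\infty}\frac1n\min_fD_q(Q_f\|P^n)\nonumber\\
&\quad=\min_{J}\max\big\{D(J_{Y|X}\|P|J_X)-R-q'\Delta(J),\ D(J_Y\|P)-q'\Delta(J)\big\}.\label{eq:S2}
\end{align}
\item If $q\in[1,\infty]$, then
\begin{equation}
\lim_{n\to\infty}\frac1n\min_fD_q(P^n\|Q_f)=
\begin{cases}
\max_T\big[\psi_R(T)-q'D(T\|P)\big],&R>R_{\min},\\
+\infty,&R<R_{\min}.
\end{cases}\label{eq:S3}
\end{equation}
\item If $R\ge0$, then
\[
\lim_{n\to\infty}\frac1n\min_fD_0(P^n\|Q_f)=\min_xD_0(P\|W_x).
\]
\end{enumerate}
\end{thm}

\begin{rem}
At $q=1$, the convention $q'=\infty$ forces $J=\pi W$ in \eqref{eq:S1} and $T=P$ in \eqref{eq:S3}.
\end{rem}

\begin{rem}\label{rem:form}
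The first two statements involve the same objective function. By \eqref{eq:Phi}, the right side of \eqref{eq:S2} is $\min_J[\Phi(J)-q'\Delta(J)]$. The right side of \eqref{eq:S1} is $\min_\pi F_q(\pi)$, where
\[
F_q(\pi):=\max_{J:J_X=\pi}\big[\Phi(J)-q'\Delta(J)\big].
\]
To see this, use \eqref{eq:Phi} again and apply Lemma~\ref{lem:var} below to each input letter, which gives
\[
\max_{J:J_X=\pi}\big[D(J_{Y|X}\|P|\pi)-q'\Delta(J)\big]=\sum_x\pi(x)D_q(W_x\|P).
\]
\end{rem}

\section{Conclusion and Future Work}\label{sec:concl}

We have derived Yu's theorem in full from a variational formula, an entropy inequality, a moment bound, and ordinary covering. The further results of \cite{Yu} on convergence exponents, noise stability, and anti-contractivity are not treated here. It is natural to ask whether the couplings in Lemma~\ref{lem:entropy} also shorten the converse arguments for the last two.

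\appendices

\section{Useful Lemmas}\label{app:lemmas}

\subsection{Variational Formula}

\begin{lem}[\cite{Sha,vEH}]\label{lem:var}
Let $A,B$ be distributions on a finite set, with $A\ll B$ if $q\ge1$. Then
\[
D_q(A\|B)=\begin{cases}
\max_{S\ll A}\big[D(S\|B)-q'D(S\|A)\big],&q\in[1,\infty],\\[2pt]
\min_{S\ll A}\big[D(S\|B)-q'D(S\|A)\big],&q\in[0,1).
\end{cases}
\]
\end{lem}

\begin{IEEEproof}
For $q=1$ only $S=A$ contributes. For $q=\infty$ the bracket equals $\E_S\log(A/B)$, whose maximum is $D_\infty(A\|B)$. If $q<1$ and $A,B$ have disjoint supports, both sides are infinite. In the remaining cases we may restrict to $S\ll B$. Let $S^*$ be the distribution proportional to $A^qB^{1-q}$ on the support of $A$. The bracket equals $D_q(A\|B)-D(S\|S^*)/(q-1)$, so $S=S^*$ is optimal.
\end{IEEEproof}

\subsection{Entropy Inequality and Two Couplings}

Fix a code $f$ of rate $R$. Let $\mu_f$ be the distribution of $f(m)$ for uniform $m$, and let $\pi_f$ be the average of the types of $f(1),\dots,f(M)$. A \emph{coupling} is any random pair $(X^n,Y^n)$ in which $X^n$ takes values among the codewords. Its \emph{output} $S$ is the distribution of $Y^n$. Its \emph{average} $J$ is the mean over $i\in[n]$ of the distributions of $(X_i,Y_i)$.

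\begin{lem}[Single-Letter Bounds]\label{lem:entropy}
Couplings have the following properties.
\begin{enumerate}
\item[(a)] Every coupling satisfies
\begin{equation}
H(S)\le nH(J_Y)-n[I(J)-R]^+,\label{eq:entropy}
\end{equation}
and consequently $D(S\|P^n)\ge n\Phi(J)$.
\item[(b)] For any channel $V$, the coupling $\mu_fV^n$ has average $J=\pi_fV$ and satisfies $D(S\|Q_f)\le n\Delta(J)$.
\item[(c)] Any $S\ll Q_f$ is the output of a coupling that satisfies $D(S\|Q_f)\ge n\Delta(J)$. In particular, $J\in\cJ$ for this coupling.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
(a) Subadditivity and concavity of entropy give $H(Y^n)\le nH(J_Y)$, and likewise
\begin{equation}
H(Y^n|X^n)\le\sum_iH(Y_i|X_i)\le nH_J(Y|X).\label{eq:cond}
\end{equation}
Since $H(X^n)\le nR$, we also have $H(Y^n)\le nR+nH_J(Y|X)$. The smaller of the two bounds on $H(Y^n)$ is \eqref{eq:entropy}. The consequence follows from $D(S\|P^n)=-H(S)-n\E_J\log P(Y)$.

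(b) The average is clearly $\pi_fV$. By data processing, $D(S\|Q_f)\le D(\mu_fV^n\|\mu_fW^n)=n\Delta(\pi_fV)$.

(c) Draw $Y^n$ from $S$, and then draw $X^n$ from the posterior distribution of the codeword. The joint distribution is
\[
\rho(x^n,y^n)=\mu_f(x^n)W^n(y^n|x^n)\,\frac{S(y^n)}{Q_f(y^n)}
\]
when $Q_f(y^n)>0$, and zero otherwise. Hence
\[
D(S\|Q_f)=D(\rho\|\mu_fW^n)=D(\rho_{X^n}\|\mu_f)-H(Y^n|X^n)-n\E_J\log W(Y|X).
\]
By \eqref{eq:cond} and \eqref{eq:Delta}, this is at least $n\Delta(J)$.
\end{IEEEproof}

\subsection{One-Shot Bound}

\begin{lem}[Moment Bound]\label{lem:oneshot}
Let $q\in(1,\infty)$ and $t:=\min\{q-1,1\}$, and suppose that $W_x\ll P$ for all $x$. For every distribution $\mu$ on $\cX$ and every integer $M\ge1$, there are $x_1,\dots,x_M$ in the support of $\mu$ such that $Q:=\frac1M\sum_mW_{x_m}$ satisfies
\[
e^{tD_q(Q\|P)}\le q\,a^t+b^t,\qquad\text{where }a:=\tfrac1Me^{D_q(W\|P|\mu)},\quad b:=e^{D_q(\mu\circ W\|P)}.
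\]
\end{lem}

\begin{IEEEproof}
Draw the codewords $X_1,\dots,X_M$ independently from $\mu$, and given them draw $Y$ from $W_{X_1}$. On the support of $P$, split the random function $G:=Q/P$ as $G_1+G_2$, where $G_1:=W_{X_1}/(MP)$ is the contribution of the first codeword. Put $s:=q-1$, $\|Z\|_s:=(\E Z^s)^{1/s}$, and $u:=\|G(Y)\|_s<\infty$. By symmetry among the codewords,
\begin{equation}
u^s=\E\sum_yQ(y)G(y)^s=\E\sum_yP(y)G(y)^q=\E\,e^{sD_q(Q\|P)}.\label{eq:u}
\end{equation}
By definition, $\|G_1(Y)\|_s=a$. The function $G_2\le G$ is independent of $Y\sim\mu\circ W$. As $sq'=q$, H\"older's inequality gives
\[
\E\,G_2(Y)^s\le\E\sum_yP(y)\,\frac{(\mu\circ W)(y)}{P(y)}\,G(y)^s\le(b^s)^{1/q}(u^s)^{1/q'}.
\]
The functional $\|\cdot\|_s^t$ is subadditive, by Minkowski's inequality if $s\ge1$ and by $(z_1+z_2)^s\le z_1^s+z_2^s$ if $s\le1$. With the weighted AM--GM inequality, we obtain
\[
u^t\le a^t+(b^t)^{1/q}(u^t)^{1/q'}\le a^t+\frac{b^t}{q}+\frac{u^t}{q'}.
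\]
This rearranges to $u^t\le qa^t+b^t$. By \eqref{eq:u}, some realization of the codewords has $e^{D_q(Q\|P)}\le u$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:main}}\label{app:proof}

Statement 4 is immediate. If $\cY_0$ is the support of $P$, then $e^{-D_0(P^n\|Q_f)}=Q_f(\cY_0^n)\le\max_xW_x(\cY_0)^n$, with equality when all codewords consist of one maximizing letter. We prove Statements 1 and 2 in the form given in Remark~\ref{rem:form}.

\subsection{Upper Bound in Statement 1}

Fix $\pi$ and a sequence of $n$-types $\pi_n\to\pi$. It suffices to show that, for every $q\in[1,\infty]$,
\begin{equation}
\limsup_{n\to\infty}\frac1n\min_{f:[M]\to\cT_{\pi_n}}D_q(Q_f\|P^n)\le F_q(\pi).\label{eq:ach}
\end{equation}

\emph{Case $1<q<\infty$.} Let $\mu$ be uniform on $\cT_{\pi_n}$. By additivity of $D_q$ over products,
\[
D_q(W^n\|P^n|\mu)=n\sum_x\pi_n(x)D_q(W_x\|P).
\]
For $y^n$ of type $T$, \eqref{eq:types} and \eqref{eq:pJ} give $(\mu\circ W^n)(y^n)\doteq\sum_Je^{-n(H(T)+\Delta(J))}$, where the sum runs over the joint types with marginals $\pi_n$ and $T$. Since there are polynomially many types and $|\cT_T|\doteq e^{nH(T)}$,
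\[
\sum_{y^n}(\mu\circ W^n)(y^n)^q\,P^n(y^n)^{1-q}\doteq\max_{J}\,e^{n(q-1)[D(J_Y\|P)-q'\Delta(J)]},
\]
where the maximum is over the joint types $J\in\cJ$ with $J_X=\pi_n$. So, when Lemma~\ref{lem:oneshot} is applied to $W^n$, $P^n$, and $\mu$, both $\log a$ and $\log b$ are at most $nF_q(\pi_n)+O(\log n)$, by Remark~\ref{rem:form}. The same bound therefore holds for $D_q(Q_f\|P^n)$ for some $f:[M]\to\cT_{\pi_n}$. Finally, $F_q$ is continuous, being the maximum of a jointly continuous function of $(\pi,V)$ over the fixed compact set of channels $V$ with $V_x\ll W_x$ for all $x$. This proves \eqref{eq:ach}.

\emph{Case $q=\infty$.} Let $P_{\min}$ be the least positive value of $P$, and let $1<p<\infty$. In the sum defining $D_p$, keep only a term with the largest ratio $Q_f/P^n$. This gives
\[
D_\infty(Q_f\|P^n)\le D_p(Q_f\|P^n)+\frac np\log\frac1{P_{\min}}.
\]
Use \eqref{eq:ach} at order $p$, note that $F_p\le F_\infty$, and let $p\to\infty$.

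\emph{Case $q=1$.} For $p>1$, let $J_p$ attain $F_p(\pi)$. Since $F_p(\pi)\ge\Phi(\pi W)\ge0$ and $\Phi$ is bounded on $\cJ$, we have $D(J_p\|\pi W)=\Delta(J_p)\le\Phi(J_p)/p'\to0$ as $p\downarrow1$. Hence $F_p(\pi)\le\Phi(J_p)\to\Phi(\pi W)=F_1(\pi)$. Now use $D\le D_p$ and \eqref{eq:ach} at order $p$.

\subsection{Upper Bound in Statement 2}

Fix $J\in\cJ$ with $\Phi(J)<\infty$; if there is none, there is nothing to prove. Discard the input letters outside the support of $J_X$, and put $V:=J_{Y|X}$. Then $V_x\ll P$ and $V_x\ll W_x$ for all $x$. Apply \eqref{eq:ach} at order one to the channel $V$, with $\pi=J_X$. We obtain codes $f$ with $\pi_f\to J_X$ whose outputs $S:=\mu_f\circ V^n$ satisfy
\[
D(S\|P^n)\le n\Phi(J)+o(n).
\]
Now use the same codes on $W$. Lemma~\ref{lem:entropy}(b) gives $D(S\|Q_f)\le n\Delta(\pi_fV)=n\Delta(J)+o(n)$. As $q'\le0$, Lemma~\ref{lem:var} yields
\[
D_q(Q_f\|P^n)\le D(S\|P^n)-q'D(S\|Q_f)\le n\big[\Phi(J)-q'\Delta(J)\big]+o(n).
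\]

\subsection{Upper Bound in Statement 3}

Let $R>R_{\min}$. We first record two properties of $\psi$. For $r\ge R_{\min}$ we have $0\le\psi_r(T)\le c:=\max_{\cJ}\Delta$. Moreover, $\psi_r(T)$ is convex in $r$, because $\Delta$ and $I$ are convex in $J$ when $J_Y$ is fixed. Therefore, for $r\in[R_{\min},R)$ and all $T$,
\begin{equation}
\psi_r(T)\le\psi_R(T)+\epsilon_r,\qquad\epsilon_r:=c\,\frac{R-r}{R-R_{\min}}.\label{eq:slack}
\end{equation}
Second, $\psi_R$ is upper semicontinuous, so the maximum in \eqref{eq:S3} is attained. Indeed, let $J$ attain $\psi_r(T_0)$. For each $y$ with $T_0(y)=0<P(y)$, let $J_{X|Y=y}$ be concentrated on a letter $x$ with $W(y|x)>0$, which exists as $R_{\min}<\infty$. When $T\to T_0$, the distribution $TJ_{X|Y}\in\cJ$ tends to $J$, and so eventually has mutual information below $R$. Thus $\limsup_{T\to T_0}\psi_R(T)\le\Delta(J)\le\psi_R(T_0)+\epsilon_r$, and we let $r\uparrow R$.

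\emph{The code.} Fix $r\in[R_{\min},R)$. For each $n$-type $T\ll P$, take a distribution attaining $\psi_r(T)$. Round its entries up or down to multiples of $1/n$, keeping its zeros and its $\cY$-marginal; this is possible because each $nT(y)$ is an integer. The result is a joint type $J\in\cJ$, depending on $T$, with $J_Y=T$. By uniform continuity on $\cJ$,
\[
I(J)\le r+o(1),\qquad\Delta(J)\le\psi_r(T)+o(1),
\]
uniformly in $T$.

Draw $K_T:=\lceil(1+n\log|\cY|)/p_J\rceil\doteq e^{nI(J)}$ words independently and uniformly from $\cT_{J_X}$. The expected number of $y^n\in\cT_T$ that have joint type $J$ with none of them is at most $|\cY|^ne^{-K_Tp_J}<1$. We can therefore fix $K_T$ words that leave no such $y^n$.

Put $L:=(n+1)^{|\cY|}$. Since $r<R$, for large $n$ we have $LK_T\le M$ for all $T$. List each of the $K_T$ words $\lfloor M/(LK_T)\rfloor\ge M/(2LK_T)$ times in the code. Each of the at most $L$ types uses at most $M/L$ positions. Fill the unused positions arbitrarily.

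\emph{Its divergence.} By \eqref{eq:types}, every $y^n$ of type $T\ll P$ satisfies
\[
Q_f(y^n)\ge\frac{e^{-n(H_J(Y|X)+\Delta(J))}}{2LK_T}\doteq e^{-n(H(T)+\Delta(J))}.
\]
Together with \eqref{eq:slack}, this gives, uniformly in $y^n$,
\begin{equation}
\frac1n\log\frac{P^n(y^n)}{Q_f(y^n)}\le\psi_R(T)-D(T\|P)+\epsilon_r+o(1).\label{eq:pointwise}
\end{equation}
We claim that
\[
\frac1nD_q(P^n\|Q_f)\le\max_T\big[\psi_R(T)-q'D(T\|P)\big]+\epsilon_r+o(1).
\]
For $q=\infty$, maximize \eqref{eq:pointwise} over $y^n$. For $1<q<\infty$, insert \eqref{eq:pointwise} into $\E_{P^n}[(P^n/Q_f)^{q-1}]$, and use $P^n(\cT_T)\doteq e^{-nD(T\|P)}$ and $1+\frac1{q-1}=q'$. For $q=1$, average \eqref{eq:pointwise} under $P^n$. The type tends to $P$ in probability and $\psi_R$ is bounded and upper semicontinuous, so the average is at most $\psi_R(P)+\epsilon_r+o(1)$. This proves the claim. Letting $n\to\infty$ and then $r\uparrow R$ gives the upper bound.

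\subsection{Lower Bounds in Statements 1 and 2}

Fix any $n$ and any code $f$ of rate $R$.

For $q\in[1,\infty]$, let $J=\pi_fV$ attain $F_q(\pi_f)$, and put $S:=\mu_f\circ V^n$. By Lemma~\ref{lem:var} and parts (a) and (b) of Lemma~\ref{lem:entropy},
\[
D_q(Q_f\|P^n)\ge D(S\|P^n)-q'D(S\|Q_f)\ge n\big[\Phi(J)-q'\Delta(J)\big]=nF_q(\pi_f)\ge n\min_\pi F_q(\pi).
\]

For $q\in[0,1)$, let $S\ll Q_f$ attain the minimum in Lemma~\ref{lem:var}, and let $J\in\cJ$ be the average of the coupling in Lemma~\ref{lem:entropy}(c). Now $q'\le0$, so parts (a) and (c) give
\[
D_q(Q_f\|P^n)=D(S\|P^n)-q'D(S\|Q_f)\ge n\big[\Phi(J)-q'\Delta(J)\big].
\]
This is at least $n$ times the right side of \eqref{eq:S2}.

\subsection{Lower Bound in Statement 3}

Fix any $n$ and any code $f$ of rate $R$ with $D_q(P^n\|Q_f)<\infty$, so that $P^n\ll Q_f$. Given $T\ll P$, apply Lemma~\ref{lem:entropy}(c) to the product distribution $S:=T^n$. The resulting $J\in\cJ$ has $J_Y=T$. Since $H(S)=nH(T)$, inequality \eqref{eq:entropy} forces $I(J)\le R$.

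As $T$ was arbitrary, $R\ge R_{\min}$. Hence every code of rate below $R_{\min}$ has infinite divergence. Moreover, $J$ is feasible for $\psi_R(T)$, so $D(T^n\|Q_f)\ge n\Delta(J)\ge n\psi_R(T)$. By Lemma~\ref{lem:var},
\[
D_q(P^n\|Q_f)\ge D(T^n\|Q_f)-q'D(T^n\|P^n)\ge n\big[\psi_R(T)-q'D(T\|P)\big].
\]
Maximizing over $T$ completes the proof of Theorem~\ref{thm:main}.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Wyner}
A.~D. Wyner.
\newblock The common information of two dependent random variables.
\newblock {\em IEEE Trans. Inf. Theory}, 21(2):163--179, 1975.

\bibitem{HV}
T.~S. Han and S.~Verd\'u.
\newblock Approximation theory of output statistics.
\newblock {\em IEEE Trans. Inf. Theory}, 39(3):752--772, 1993.

\bibitem{Hay06}
M.~Hayashi.
\newblock General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel.
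\newblock {\em IEEE Trans. Inf. Theory}, 52(4):1562--1575, 2006.

\bibitem{Hay11}
M.~Hayashi.
\newblock Exponential decreasing rate of leaked information in universal random privacy amplification.
\newblock {\em IEEE Trans. Inf. Theory}, 57(6):3989--4001, 2011.

\bibitem{YT}
L.~Yu and V.~Y.~F. Tan.
\newblock R\'enyi resolvability and its applications to the wiretap channel.
\newblock {\em IEEE Trans. Inf. Theory}, 65(3):1862--1897, 2019.

\bibitem{Sam}
A.~Samorodnitsky.
\newblock On some properties of random and pseudorandom codes.
\newblock arXiv:2206.05135, 2022.

\bibitem{PB}
M.~Pathegama and A.~Barg.
\newblock Smoothing of binary codes, uniform distributions, and applications.
\newblock {\em Entropy}, 25(11):1515, 2023.

\bibitem{Yu}
L.~Yu.
\newblock R\'enyi resolvability, noise stability, and anti-contractivity.
\newblock arXiv:2402.07660, 2024.

\bibitem{LLY}
S.-B. Li, K.~Li, and L.~Yu.
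\newblock Two-parameter R\'enyi information quantities with applications to privacy amplification and soft covering.
\newblock arXiv:2511.02297, 2025.

\bibitem{LQZ}
S.-B. Li, H.~Qiu, and X.~Zhang.
\newblock Strong converse exponents of quantum soft covering and privacy amplification.
\newblock arXiv:2608.16452, 2026.

\bibitem{HPW}
X.~He, S.~S. Pradhan, and A.~Winter.
\newblock On the strong converse exponent and error exponent of the classical soft covering.
\newblock arXiv:2409.18307, 2024.

\bibitem{Sha}
O.~Shayevitz.
\newblock On R\'enyi measures and hypothesis testing.
\newblock In {\em IEEE International Symposium on Information Theory}, 2011.

\bibitem{vEH}
T.~van Erven and P.~Harremo\"es.
\newblock R\'enyi divergence and Kullback--Leibler divergence.
\newblock {\em IEEE Trans. Inf. Theory}, 60(7):3797--3820, 2014.

\bibitem{GE}
W.~Gu and M.~Effros.
\newblock A strong converse for a collection of network source coding problems.
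\newblock In {\em IEEE International Symposium on Information Theory}, 2009.

\bibitem{TW}
H.~Tyagi and S.~Watanabe.
\newblock Strong converse using change of measure arguments.
\newblock {\em IEEE Trans. Inf. Theory}, 66(2):689--703, 2020.

\bibitem{Har}
E.~A. Haroutunian.
\newblock Estimates of the error probability exponent for a semicontinuous memoryless channel.
\newblock {\em Problemy Peredachi Informatsii}, 4(4):37--48, 1968.

\bibitem{DK}
G.~Dueck and J.~K\"orner.
\newblock Reliability function of a discrete memoryless channel at rates above capacity.
\newblock {\em IEEE Trans. Inf. Theory}, 25(1):82--85, 1979.

\bibitem{Ros}
H.~P. Rosenthal.
\newblock On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables.
\newblock {\em Israel J. Math.}, 8:273--303, 1970.

\bibitem{JSZ}
W.~B. Johnson, G.~Schechtman, and J.~Zinn.
\newblock Best constants in moment inequalities for linear combinations of independent and exchangeable random variables.
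\newblock {\em Ann. Probab.}, 13(1):234--253, 1985.

\bibitem{Ber}
T.~Berger.
\newblock {\em Rate Distortion Theory: A Mathematical Basis for Data Compression}.
\newblock Prentice-Hall, 1971.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner.
\newblock {\em Information Theory: Coding Theorems for Discrete Memoryless Systems}.
\newblock Cambridge University Press, 2nd edition, 2011.

\end{thebibliography}

\end{document}
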